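\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb,braket}
\newcommand{\unit}{1\!\!1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\texttt{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\head}[1]{\par\smallskip\textit{#1.--}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\smallskip}

\begin{document}
\begin{frontmatter}

\title{Comment on contextuality and quantum discord: exact criteria in the Peres scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al-Qasimi [Phys. Lett. A 449 (2022) 128347] proposed a determinant of two-qubit correlations as a test of contextuality. Jebarathinam [arXiv:2512.11450] objected that it is positive on noncontextual Werner states, and related it to dimensionally restricted contextuality instead. Here I determine which two-qubit states have each of these two properties in the five-context Peres scenario. Optimized over all dichotomic observables on $\mathbb{C}^4$, the contextual fraction of a state with largest eigenvalue $\mu_1$ is $\max\{0,2\mu_1-1\}$. With local spin observables, the fully entangled fraction replaces $\mu_1$. Hence some entangled states are never contextual, which answers a question of Jebarathinam and Srikanth, and the sharp threshold for Al-Qasimi's quantity is $1/4$. For Peres' product observables the criteria extend to every dimension. I also list all states whose Pauli correlations have a four-valued hidden-variable model. Al-Qasimi's criterion then implies dimensionally restricted contextuality, apart from explicit exceptions of rank at most two. However, every state except the maximally mixed one can show this property, whether or not it is discordant.
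\end{abstract}

\begin{keyword}
contextuality \sep quantum discord \sep contextual fraction \sep hidden-variable dimension
\end{keyword}

\end{frontmatter}

A maximal Bell violation can identify the state and measurements that produced it~\cite{MY04}. Selftesting of this kind can also be based on Kochen-Specker contextuality~\cite{KS67,BRV19,IMO20}. To apply such a test to a noisy source, one must first know which states can be contextual at all in the chosen scenario.

I study this question for the scenario of Peres' argument~\cite{Per90,Mer90}. Its contexts are $\{A_0,B_0\}$, $\{A_1,B_1\}$, $\{D,E\}$ and the two triangles $\{A_0,B_1,D\}$, $\{A_1,B_0,E\}$. A \textit{box} $P$ consists of five distributions of $\pm1$ outcomes that agree on shared observables. A \textit{realization} is a choice of six Hermitian operators that square to $\unit$ and commute within each context. Noncontextual boxes obey~\cite{CFR08}
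\begin{align}\label{ineq}
\braket{A_0B_0}&+\braket{A_1B_1}-\braket{DE}\nonumber\\
&+\braket{A_0B_1D}+\braket{A_1B_0E}\le3 .
\end{align}
The state $\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$ reaches the value $5$ with the Pauli observables
\begin{align}\label{obs}
\begin{split}
&A_0=Z\otimes\unit,\quad A_1=X\otimes\unit,\quad D=Z\otimes X,\\
&B_0=\unit\otimes Z,\quad B_1=\unit\otimes X,\quad E=X\otimes Z.
\end{split}
\end{align}
The \textit{contextual fraction} $\kappa(P)$ is the least $\kappa$ for which $P=(1-\kappa)P_{\rm NC}+\kappa P'$, with $P_{\rm NC}$ noncontextual and $P'$ any box~\cite{ABM17}. I call $P$ a \textit{parity box} if $\braket{A_0B_1D}=\braket{A_1B_0E}=1$, as it always is for the observables~(\ref{obs}).

Jebarathinam and Srikanth~\cite{JS25} introduced a weaker notion, modelled on superlocality~\cite{DW15}. Let $d_\lambda$ be the least number of deterministic assignments in a noncontextual model of $P$, with $d_\lambda=\infty$ for contextual $P$. A box from a four-level system has \textit{dimensionally restricted contextuality} if $d_\lambda>4$. I count deterministic assignments, as the examples in~\cite{JS25} do. For parity boxes, allowing the observables to respond randomly and independently given $\lambda$ changes nothing, since the parity conditions force such responses to be deterministic. The definition in~\cite{JS25} also asks that the box reveal incompatibility between all contexts; Result~5 addresses this. The witness proposed there is that a parity box has $\texttt{cov}(D,E)>0$ and
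\be\label{Q}
Q:=\det\big[\texttt{cov}(A_x,B_y)\big]_{x,y=0,1}\neq0 .
\ee

To compare contextuality with discord~\cite{OZ01}, Al-Qasimi~\cite{ALQ22} called a state contextual when
\be\label{C}
\C:=|\braket{A_0B_0}\braket{A_1B_1}-\braket{A_0B_1}\braket{A_1B_0}|
\ee
is positive. Jebarathinam~\cite{Jeb25} replied with the Werner state
\be\label{W}
\rho_W=W\ket{\phi^+}\!\bra{\phi^+}+(1-W)\unit/4 .
\ee
For the observables~(\ref{obs}) it has $\C=W^2$, yet its box is noncontextual when $W\le1/3$. By comparing Eqs.~(\ref{Q}) and~(\ref{C}), he associated $\C>0$ with dimensionally restricted contextuality. More recently, Al-Qasimi and James~\cite{AJ26} maximized $\C$ over local frames and obtained $\C^*=s_1s_2$, the product of the two largest singular values of the spin correlation matrix. Relying on this measure and on random sampling, they concluded that a state is contextual exactly when it is discordant, and that every entangled state is contextual. For Kochen-Specker contextuality in the Peres scenario, the latter statement was left as an open question in~\cite{JS25}. In the following, I give necessary and sufficient conditions for both notions of contextuality.

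I start with parity boxes. Such a box is fixed by the nine numbers
\be\label{G}
G=\begin{pmatrix}
\braket{DE}&\braket{A_0}&\braket{A_1}\\
\braket{B_0}&\braket{A_1B_1}&\braket{D}\\
\braket{B_1}&\braket{E}&\braket{A_0B_0}
\end{pmatrix},
\ee
where $\braket{D}=\braket{A_0B_1}$ and $\braket{E}=\braket{A_1B_0}$. Thus $\C$ is the modulus of a $2\times2$ minor of $G$. Let $\T=\{t_1,\dots,t_4\}$ be the vectors in $\{\pm1\}^3$ whose entries multiply to $1$. They satisfy $\sum_it_i=0$ and $\sum_it_it_i^T=4\unit$. Each nonidentity permutation $\sigma$ of $\{1,2,3\}$ selects the entries $G_{k\sigma(k)}$ of one context. The four probabilities of that context are $(1+\sum_k\epsilon_kG_{k\sigma(k)})/4$ with $\epsilon\in\T$. Conversely, any real $G$ for which these \textit{twenty probabilities} are nonnegative defines a parity box.

A deterministic assignment with $d=a_0b_1$ and $e=a_1b_0$ has $G=uv^T$, where
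\begin{align}\label{uv}
\begin{split}
u&=(b_0b_1,\ a_0a_1b_0,\ a_0a_1b_1),\\
v&=(a_0a_1,\ a_0b_0b_1,\ a_1b_0b_1).
\end{split}
\end{align}
The sixteen assignments therefore correspond one-to-one to the pairs $(u,v)\in\T\times\T$. For $\epsilon,\delta=\pm1$ define
\be\label{K}
K_{\epsilon\delta}=\tfrac12\big(\epsilon A_0B_0+\delta A_1B_1-\epsilon\delta\,DE-1\big).
\ee

\head{Result 1}Every parity box has
\be\label{kappa}
\kappa(P)=\max\Big\{0,\ \max_{\epsilon,\delta}\braket{K_{\epsilon\delta}}\Big\}.
\ee

The condition for $\kappa=0$ also follows from the theorem of Okay, Chung and Ipek that the even Mermin polytope has only deterministic vertices~\cite{OCI22}. The lower bound on $\kappa$ is an instance of~\cite{ABM17}. What is added here is the equality. The proof uses the standard potentials of the assignment problem~\cite{Sch03}.

\head{Proof}Say that a real $4\times4$ matrix $m$ \textit{represents} $P$ if its entries sum to $1$ and $\sum_{ij}m_{ij}t_it_j^T=G$. Noncontextual models are the nonnegative representations. The representations are exactly
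\be\label{rep}
m_{ij}=\tfrac1{16}(1+t_i^TGt_j)+r_i+c_j,\qquad \textstyle\sum_i(r_i+c_i)=0 .
\ee
Each permutation $\pi$ of $\T$ is effected by a unique signed permutation matrix $g$ whose three signs multiply to $1$. For every representation,
\be\label{omega}
\omega(\pi):=\textstyle\sum_im_{i\pi(i)}=\tfrac14\big(1+\tr Gg\big).
\ee
The nondiagonal $g$ give the twenty probabilities, and the diagonal $g$ give the numbers $-\braket{K_{\epsilon\delta}}/2$. Any two of the latter add up to some $(1\pm G_{kk})/2\ge0$. So at most one $\omega(\pi)$ is negative.

By Eq.~(\ref{omega}), $\braket{K_{\epsilon\delta}}\le0$ on noncontextual parity boxes, while $\braket{K_{\epsilon\delta}}\le1$ on all boxes. A parity box can be a mixture only of parity boxes. Hence $\kappa\ge\braket{K_{\epsilon\delta}}$.

For the converse, relabel the columns so that $\omega$ is smallest at the identity, and write $\omega({\rm id})=-\eta$. Regard $n_{ij}=m_{ij}-m_{ii}$ as the weight of an arc $i\to j$. The matrix with entries $n_{ij}-\eta/4$ represents $P$, and a directed cycle $\gamma$ has weight $\omega(\gamma)+\eta$.

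If $\eta\le0$, no cycle has negative weight. Let $h_j$ be the least weight of a path ending at $j$, so that $h_j\le h_i+n_{ij}$. Then $n_{ij}+h_i-h_j-\eta/4$ is a nonnegative representation, and $\kappa=0$.

If $\eta>0$, every cycle has weight at least $\eta$. Lower the off-diagonal weights one at a time, as far as this property allows. In the resulting matrix $n'\le n$, every arc lies on a cycle of weight exactly $\eta$. Take such cycles through $i\to j$ and through $j\to i$, and delete these two arcs. What remains is a closed walk of weight $2\eta-n'_{ij}-n'_{ji}$. A closed walk splits into cycles, so this weight is at least $\eta$. The two-cycle on $i,j$ gives the opposite bound, and therefore $n'_{ij}+n'_{ji}=\eta$.

The matrix $m'_{ij}=n'_{ij}-\eta/4$ thus has total $6\eta-4\eta=2\eta$, and its sum along every $\pi\neq{\rm id}$ is nonnegative. So $m'/2\eta$ represents a parity box. The remainder $n-n'\ge0$ is a combination of deterministic assignments of total weight $1-2\eta$. Hence $\kappa\le2\eta$.\done

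For the observables~(\ref{obs}) we have $DE=Y\otimes Y$, and so
\be\label{Bell}
K_{\epsilon\delta}=2\Phi_{\epsilon\delta}-\unit ,
\ee
where the $\Phi_{\epsilon\delta}$ are the four Bell projectors. Closely related witnesses occur in the theory of two rebits~\cite{DGB15}. The main question is whether other observables, which need not give parity boxes, can do better. They cannot. Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $\rho$. For two qubits, let $F$ be the fully entangled fraction, the largest fidelity of $\rho$ with a maximally entangled state.

\head{Result 2}Let $\rho$ be a state on $\mathbb{C}^4=\mathbb{C}^2\otimes\mathbb{C}^2$.

(a) Over all realizations on $\mathbb{C}^4$, the largest contextual fraction is $\max\{0,2\mu_1-1\}$.

(b) If $A_x$ and $B_y$ are traceless observables of the first and second qubit, and $D,E$ are arbitrary, the largest contextual fraction is $\kappa_{\rm loc}=\max\{0,2F-1\}$.
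\smallskip

Spectral conditions of this kind are known for the CHSH inequality~\cite{VW02} and for the pentagon inequality on a qutrit~\cite{XSC15}. Low-dimensional observables were classified, for dimension witnessing, in~\cite{GBC14}. To classify them here, write
\[
(M_1,M_2,M_3)=(A_0,B_1,D),\quad (N_1,N_2,N_3)=(B_0,A_1,E).
\]
The contexts are the two triples and the pairs $\{M_i,N_i\}$. The scenario is symmetric under permuting the indices and under $M\leftrightarrow N$. For $i\neq j$, the \textit{square} $\{i,j\}$ consists of the pairs $(M_i,N_j)$ and $(M_j,N_i)$, and each pair commutes with the other. By Jordan's lemma, the irreducible representations of one pair have dimension $1$ or $2$. Those of a square are their tensor products. In particular, a square that is irreducible on $\mathbb{C}^4$ consists of two noncommuting spin observables on each of two qubits.

\head{Lemma 1}If no square is irreducible on $\mathbb{C}^4$, then every state gives a noncontextual box, and $\unit/4$ gives $d_\lambda\le4$.

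\head{Proof}It suffices to work on a subspace of dimension $n\le4$ on which the six observables act irreducibly. I show that every state there has a model, and that $\unit/n$ has a model made of $n$ equally weighted assignments. Each square splits this subspace into pieces of dimension at most two, and on each piece one of its pairs is scalar.

\textit{Case 1: some observable, say $M_3$, is scalar.} Each of the four two-element contexts inside the square $\{1,2\}$ takes one member from each pair. So on each piece, any joint distribution of the nonscalar pair with the right marginals is a model for the square. Mix these models, give $M_3$ its constant value, and draw $N_3$ from its conditional distribution given $N_1,N_2$. This reproduces all five contexts.

For $\unit/n$, a piece of dimension $k$ needs $k$ equally weighted assignments, since noncommuting qubit observables are traceless. The number of assignments with given values of $N_1,N_2$ is then the dimension of their joint eigenspace. The values of $N_3$ can be distributed among these assignments according to its multiplicities.

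\textit{Case 2: no observable is scalar, $n=4$, and some observable, say $M_3$, is traceless.} I show that this cannot happen. Let $i\in\{1,2\}$. If both pairs of the square $\{i,3\}$ were noncommuting, $M_3$ would be scalar on one two-dimensional piece and traceless on the other. This would give $\tr M_3=\pm2$. Hence $[M_i,N_3]=0$ or $[M_3,N_i]=0$. Neither alternative can hold for both values of $i$, since $N_3$ or $M_3$ would then commute with everything and be scalar.

After relabelling, $[M_1,N_3]=[M_3,N_2]=0$. The pair $(M_1,N_2)$ now commutes with the other four observables. The space is therefore a tensor product of irreducible representations of this pair and of those four. No observable is scalar, so both factors are qubits. On the second qubit, each of $M_2,M_3,N_3,N_1$ commutes with the next. They are thus equal up to sign, which contradicts irreducibility.

\textit{Case 3: every observable is $\pm(\unit-2\Pi)$ with $\Pi$ of rank one.} Form the orthogonality graph of the distinct projectors $\Pi$. Any five of them include three from one triangle, and these are mutually orthogonal. So the graph has at most six vertices and no induced pentagon, and it is therefore perfect~\cite{CRST06}. For a perfect graph, nonnegative vertex weights that sum to at most $1$ on every clique are the marginals of a distribution on independent sets~\cite{Chv75,CSW14}. Apply this to the weights $\tr\rho\Pi$. Within a context the distinct projectors are orthogonal, so the marginals determine the joint distribution, and we have a model. Finally, cliques have at most $n$ vertices, so the graph can be coloured with $n$ colours. The colour classes give the required model for $\unit/n$.\done

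\head{Lemma 2}Let $A_0,A_1$ be noncommuting spin observables of the first qubit, and $B_0,B_1$ noncommuting spin observables of the second. Then one of the following holds.

(i) Up to local unitaries and the signs of $D,E$, the realization is~(\ref{obs}).

(ii) One of $D,E$ is $\pm\unit$, or $\{D,E\}$ equals $\{A_0,B_0\}$ or $\{A_1,B_1\}$ up to signs.

\head{Proof}The joint eigenspaces of $A_0,B_1$ are one-dimensional, as are those of $A_1,B_0$. Hence
\begin{align*}
D&=d_0+d_1A_0+d_2B_1+d_3A_0B_1,\\
E&=e_0+e_1A_1+e_2B_0+e_3A_1B_0 .
\end{align*}
Write $A_0A_1=\cos\theta+iA_\perp\sin\theta$ and $B_1B_0=\cos\varphi+iB_\perp\sin\varphi$. Here $A_\perp,B_\perp$ are spin observables normal to the two measurement planes, and both sines are nonzero. Then
\begin{align*}
\tfrac1{2i}[D,E]={}&\sin\theta\,A_\perp(d_1e_1+d_3e_3\cos\varphi+d_3e_1B_1+d_1e_3B_0)\\
+{}&\sin\varphi\,B_\perp(d_2e_2+d_3e_3\cos\theta+d_3e_2A_0+d_2e_3A_1).
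\end{align*}
The six operators on the right are linearly independent, so their six coefficients vanish.

If $d_3e_3\neq0$, then $d_1=d_2=e_1=e_2=\cos\theta=\cos\varphi=0$. Now $D^2=E^2=\unit$ gives (i); this orthogonality was noted for product observables in~\cite{AJ26}. If exactly one of $d_3,e_3$ is nonzero, the other observable is scalar. If both vanish, $D^2=E^2=\unit$ leaves one term in each expansion, and $d_1e_1=d_2e_2=0$ gives (ii).\done

I also use the standard form of two-qubit correlations~\cite{HH96,BHH00}. In suitable local frames the correlation matrix is diagonal, with $\braket{ZZ}=s_1$, $\braket{XX}=s_2$, $\braket{YY}=-s_3$ and
\be\label{s}
s_1\ge s_2\ge|s_3|,\quad s_1+s_2-s_3\le1,\quad 4F=1+s_1+s_2+s_3 .
\ee
Every triple obeying these inequalities comes from a Bell-diagonal state. Eq.~(\ref{s}) implies $s_1+s_2\le2F$.

\head{Proof of Result 2}By Eqs.~(\ref{kappa}) and~(\ref{Bell}), global and local unitary images of~(\ref{obs}) attain the values in (a) and (b), respectively.

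For the upper bound in (a), Lemma~1 lets us assume that one square is irreducible. By symmetry it is the square of the $A_x,B_y$. It defines a tensor product structure, and $F\le\mu_1$ in that structure. So it suffices to prove the upper bound in (b).

If $A_1=\pm A_0$ or $B_1=\pm B_0$, a nonscalar observable commutes with all six. No square is then irreducible, and Lemma~1 gives $\kappa=0$. Otherwise Lemma~2 applies. In case (i), Eqs.~(\ref{kappa}) and~(\ref{Bell}) give the bound.

In case (ii), the context $\{D,E\}$ is a function of a single pair $(A_x,B_y)$. So $P$ is obtained from the Bell box of the $A_x,B_y$ by a linear map that sends no-signalling boxes to boxes and deterministic boxes to deterministic boxes. A nonlocal Bell box with CHSH value $S$ is a mixture of a local box and a Popescu-Rohrlich box of weight $(S-2)/2$~\cite{Bie16}. Moreover, $S\le2(s_1^2+s_2^2)^{1/2}$~\cite{HHH95}, which is at most $4F$. Hence $\kappa\le\max\{0,2F-1\}$.\done

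The Werner state has $\mu_1=(1+3W)/4$. For $W\le1/3$ it is therefore noncontextual for \textit{every} realization on $\mathbb{C}^4$, and not just for the one used in~\cite{Jeb25}. Next consider
\be\label{rhop}
\rho_p=p\ket{\psi^+}\!\bra{\psi^+}+(1-p)\ket{00}\!\bra{00},
\ee
with $\ket{\psi^+}=(\ket{01}+\ket{10})/\sqrt2$. Its partial transpose has a negative principal minor, so it is entangled for all $p>0$. But $\rho_{1/2}$ has $\mu_1=1/2$, and no realization on $\mathbb{C}^4$ makes it contextual. This answers the question of~\cite{JS25} in the negative. The information that Al-Qasimi's quantity carries about contextuality can now be stated exactly.

\head{Result 3}The pairs $(\C^*,\kappa_{\rm loc})$ of two-qubit states fill exactly the region $0\le\C^*\le1$,
\[
\max\{0,2\sqrt{\C^*}-1\}\le\kappa_{\rm loc}\le\max\Big\{\C^*,\tfrac12\big(3\sqrt{\C^*}-1\big)\Big\}.
\]
Thus $\C>1/4$ implies that the state is contextual in some local frame. Every value $\C^*\le1/4$ occurs for a state that is noncontextual for all realizations on $\mathbb{C}^4$.

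\head{Proof}Put $c=\C^*$. If $c=0$, then $s_2=s_3=0$ and $\kappa_{\rm loc}=0$, so let $c>0$. The lower bound follows from $2F\ge s_1+s_2\ge2\sqrt c$. For the upper bound, $2F-1\le(s_1+2c/s_1-1)/2$. This expression is convex in $s_1\in[\sqrt c,1]$, so it is largest at an endpoint.

The triples $(\sqrt c,\sqrt c,\max\{0,2\sqrt c-1\})$, $(\sqrt c,\sqrt c,\sqrt c)$ and $(1,c,c)$ attain the bounds. The admissible triples with $s_1s_2=c$ form a connected set, so all intermediate values occur. For $c\le1/4$, the Bell-diagonal state of the first triple has $\mu_1=(1+2\sqrt c)/4\le1/2$, and Result~2(a) applies.\done

In Peres' own argument $D$ and $E$ are products of the other observables. Under this assumption the restriction on the dimension can be removed. For a bipartite state, let $F_{\rm LO}\ge1/2$ be the largest fidelity with $\ket{\phi^+}$ that can be reached by local channels $\Lambda_A\otimes\Lambda_B$ with qubit outputs.

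\head{Result 4}Consider realizations with $D=A_0B_1$ and $E=A_1B_0$.

(a) For a state on $\mathbb{C}^n$, $n\ge4$, the largest contextual fraction is
\[
\max_{0\le k\le n/4}\Big(\sum_{i\le k}\mu_i-\sum_{i>n-3k}\mu_i\Big).
\]
It is positive if and only if $\mu_1>\mu_{n-2}+\mu_{n-1}+\mu_n$.

(b) For a finite-dimensional bipartite state, with local $A_x,B_y$ that may also act on local ancillas, the largest contextual fraction is $2F_{\rm LO}-1$.

(c) For $0<p\le1/3$, the entangled state $\rho_p$ has $F_{\rm LO}=1/2$. It remains noncontextual in the setting of (b).

\head{Proof}Since $D$ and $E$ commute, $(DE)^2=\unit$. This gives
\be\label{J}
J:=(A_0A_1)^2=(B_0B_1)^2 .
\ee
The first expression commutes with the $B_y$ and the second with the $A_x$. Also $A_0JA_0=J^{-1}$, so $J^2=\unit$. On the eigenspace $J=1$ all observables commute. On the eigenspace $J=-1$ both pairs anticommute, so the realization there is a direct sum of $k$ copies of~(\ref{obs}).

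(a) On $J=1$ the eigenvalues of $K_{\epsilon\delta}$ lie in $\{0,-2\}$. On $J=-1$ it has $k$ eigenvalues $1$ and $3k$ eigenvalues $-1$. The formula is the resulting bound on $\tr\rho K_{\epsilon\delta}$. To attain it, align the eigenvectors of $K_{++}$ with those of $\rho$, and set all observables to $\unit$ on $J=1$. The increments in $k$ are nonincreasing, which gives the positivity condition.

(b) By Eq.~(\ref{J}), $J$ acts only on the first party and also only on the second, so it is scalar. If $J=\unit$, the box is noncontextual. If $J=-\unit$, each party measures $Z$ and $X$ on a qubit factor of its enlarged space. The box is then that of~(\ref{obs}) on a state $(\Lambda_A\otimes\Lambda_B)(\rho)$. Every pair of channels arises in this way by Stinespring dilation. Now apply Eqs.~(\ref{kappa}) and~(\ref{Bell}).

(c) Let $\Gamma$ be the partial transpose and $\Psi^-$ the singlet projector, so that $(\Psi^-)^\Gamma=\unit/2-\ket{\phi^+}\!\bra{\phi^+}$. Let $\bar\Lambda_B$ be the complex conjugate of the channel $\Lambda_B$. The output fidelity equals $1/2-\tr H\rho_p^\Gamma$, where $H=(\Lambda_A\otimes\bar\Lambda_B)^\dagger(\Psi^-)\ge0$. Put
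\[
h_{jk}^2=\bra{jk}H\ket{jk}=(1-\alpha_j\cdot\beta_k)/4,
\]
where $\alpha_j$ and $\beta_k$ are the Bloch vectors of $\Lambda_A(\ket j\!\bra j)$ and $\bar\Lambda_B(\ket k\!\bra k)$. Extend these four vectors to unit vectors by adding mutually orthogonal components. Then $\sqrt8\,h_{jk}$ is the distance between $\alpha_j$ and $\beta_k$, so $h_{11}\le h_{10}+h_{00}+h_{01}$. Using also $|\bra{00}H\ket{11}|\le h_{00}h_{11}$,
\begin{align*}
\tr H\rho_p^\Gamma&\ge(1-p)h_{00}^2+\tfrac p2(h_{01}^2+h_{10}^2)-p\,h_{00}h_{11}\\
&\ge(1-3p)h_{00}^2+\tfrac p2\big[(h_{01}-h_{00})^2+(h_{10}-h_{00})^2\big].
\end{align*}
This is nonnegative for $p\le1/3$.\done

Part (c) does not follow from $F\le1/2$, because local channels can increase $F$~\cite{BHH00}. With classical communication as well, every entangled two-qubit state can be brought above $F=1/2$~\cite{VV03}.

I now turn to dimensionally restricted contextuality. Call $G$ \textit{aligned} if $G=tw^T$ or $G=wt^T$ for some $t\in\T$ and $w\in\mathbb{R}^3$. The aligned matrices form eight three-dimensional subspaces of $\mathbb{R}^9$.

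\head{Result 5}(a) A parity box whose twenty probabilities are positive has $d_\lambda\le4$ if and only if $G$ is aligned. If $G$ is not aligned, every realization of the box on $\mathbb{C}^4$ is unitarily equivalent to~(\ref{obs}). The box then reveals incompatibility between all contexts.

(b) For the observables~(\ref{obs}) and an arbitrary state, $d_\lambda\le4$ if and only if either $G$ is aligned or all three of the following hold:
\begin{itemize}
\item the box is noncontextual;
\item some entry $G_{kl}$ equals $\pm1$;
\item the four entries outside row $k$ and column $l$ have equal moduli, or one of them has modulus $1$.
\end{itemize}

\head{Proof}If $G=t_iw^T$, it has a representation supported on row $i$, with $m_{ij}=(1+t_j\cdot w)/4$. By Eq.~(\ref{omega}), each of these weights is one of the twenty probabilities. So $d_\lambda\le4$, and likewise for $G=wt^T$.

Conversely, suppose that $d_\lambda\le4$, that no entry of $G$ is $\pm1$, and that each triangle has four outcomes of positive probability. The model then has exactly four assignments. They define a bijection from the values $(a_0,b_1,d)\in\T$ to the values $(b_0,a_1,e)\in\T$. Every such bijection is a signed permutation. Hence, for some permutation $\tau$, each product $M_iN_{\tau(i)}$ is constant on the model.

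A fixed point of $\tau$ would make a diagonal entry of $G$ equal to $\pm1$. So $\tau$ is a three-cycle, and the constants are $(a_0a_1,b_1e,db_0)$ or $(a_0e,b_1b_0,da_1)$. By Eq.~(\ref{uv}), $v$ or $u$ is constant, and $G$ is aligned. This proves the equivalence in (a).

In any realization on $\mathbb{C}^4$ of a box as in (a), the four observed outcomes of a triangle have nonzero joint eigenspaces, which exhaust the space. Hence $D=A_0B_1$ and $E=A_1B_0$ as operators. By the discussion after Eq.~(\ref{J}), either all observables commute, giving $d_\lambda\le4$, or they are equivalent to~(\ref{obs}). In~(\ref{obs}), any two contexts contain a noncommuting pair.

For (b), first let no entry of $G$ be $\pm1$, and let $d_\lambda\le4$. It suffices to show that each triangle has four possible outcomes. Suppose that the outcome $(A_0,B_1)=(a,b)$ has probability zero. Then $\Pi=(\unit+aA_0+bB_1+abD)/4$ annihilates $\rho$. Taking the anticommutators of $\Pi$ with $B_0$, $A_1$ and $E$ gives
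\[
\braket{B_0(1+aA_0)}=\braket{A_1(1+bB_1)}=\braket{E(1+abD)}=0 .
\]
In the model, the events $a_0=a$, $b_1=b$ and $d=ab$ are precisely the three remaining outcomes of this triangle. On each of them some observable has mean zero, so each one that occurs needs two assignments. At most two can therefore occur. But any two elements of $\T$ agree in one coordinate, so one of $A_0,B_1,D$ is deterministic, a contradiction. The other triangle is symmetric.

Now let $G_{kl}=\pm1$, and let the box be noncontextual. Operators in a common row or column of Eq.~(\ref{G}) anticommute, so the other entries of row $k$ and column $l$ vanish. The set of matrices $uv^T$ is invariant under permuting rows or columns and under changing the signs of two rows. So we may take $G_{11}=1$.

Every assignment in a model then has $u=(c,\alpha,c\alpha)$ and $v=(c,\beta,c\beta)$. The vanishing entries say that $\alpha$ and $\beta$ are unbiased for each value of $c$. Equivalently, $(c,\alpha,\beta)$ and $(c,-\alpha,-\beta)$ have equal weights. With $\gamma=\alpha\beta$, the remaining conditions are
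\[
G_{22}=G_{33}=\braket{\gamma},\qquad G_{23}=G_{32}=\braket{c\gamma}.
\]
So $d_\lambda$ is twice the smallest support of a pair of signs with these two means. A support of at most two points is possible exactly when the two signs are equal, are opposite, or one is constant. This is the third condition in (b).\done

Result~5 determines when the identification proposed in~\cite{Jeb25} is valid. An aligned $G$ has rank at most one, so $\C=0$. Its model has $a_0a_1$ or $b_0b_1$ constant, so $Q=0$ as well. Thus \textit{for a parity box with twenty positive probabilities, each of $\C>0$ and $Q\neq0$ implies dimensionally restricted contextuality, whatever the observables.}

The positivity assumption cannot simply be omitted. Measure $A_0=B_0=Z\otimes\unit$, $A_1=B_1=\unit\otimes Z$ and $D=E=Z\otimes Z$ on $\unit/4$. This gives a parity box with $\C=Q=\texttt{cov}(D,E)=1$, although all the observables commute and $d_\lambda=4$. The witness of~\cite{JS25}, which is stated for arbitrary measurements on $\mathbb{C}^4$, therefore needs an additional hypothesis.

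For the observables~(\ref{obs}), the states with $\C>0$ and $d_\lambda\le4$ are exactly those with
\begin{align}\label{exc}
\begin{split}
&|\braket D|=1,\quad 0<|\braket E|\in\{1,|\braket{A_0}|\},\quad\text{or}\\
&|\braket E|=1,\quad 0<|\braket D|\in\{1,|\braket{A_1}|\}.
\end{split}
\end{align}
To see this, go through the positions $(k,l)$ in Result~5(b).
\begin{itemize}
\item If exactly one of $k,l$ is $1$, a row or column of the minor defining $\C$ vanishes.
\item If $k=l$, the other two diagonal entries vanish. This is because the three diagonal operators multiply to $-\unit$, whereas their assigned values multiply to $1$. Then $\C>0$ requires $k=l=1$, and the third condition forces $|\braket D|=1$ or $|\braket E|=1$.
\item If $|\braket D|=1$, then $G_{22}=G_{33}=0$. The box is noncontextual by Result~1, and $\C=|\braket E|$. Since $|\braket{A_0}|=1$ would force $\braket E=0$, the third condition gives the first line of Eq.~(\ref{exc}). The case $|\braket E|=1$ gives the second.
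\end{itemize}
These states have rank at most two. They include the maximally entangled joint eigenstates of $D$ and $E$, which have $\C=1$.

It remains to ask which states can show dimensionally restricted contextuality for some choice of observables.

\head{Result 6}(a) Every two-qubit state $\rho\neq\unit/4$ shows dimensionally restricted contextuality, with incompatibility between all contexts, for almost every local rotation of~(\ref{obs}). The state $\unit/4$ shows it for no realization on $\mathbb{C}^4$.

(b) Every noncontextual parity box has $d_\lambda\le10$. With the observables~(\ref{obs}), almost every pure product state has $d_\lambda=10$.

(c) With the observables~(\ref{obs}), the Werner state has $d_\lambda=9$ for $0<W<1/3$, and $d_\lambda=8$ for $W=1/3$.

\head{Proof}(a) The matrix $G$ is a real-analytic function of the rotation, which ranges over the connected group $SU(2)\times SU(2)$. A nonzero analytic function vanishes only on a null set. Each of the twenty probabilities averages to $1/4$ over the group, so it is positive almost everywhere. By Result~5(a), it suffices to show that none of the eight aligned subspaces contains $G$ for all rotations.

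Suppose that $G=wt^T$, with a fixed $t$, for all rotations. Then $G_{k2}=\pm G_{k3}$, with a fixed sign. Conjugating $A_1$ and $E$ by $A_0$ is a local rotation, and it reverses exactly one of $G_{k2},G_{k3}$ in each row. Hence $w=0$, and $G=0$ for all rotations. All local spin averages and correlations then vanish, so $\rho=\unit/4$. The form $G=tw^T$ is handled by exchanging the qubits.

For $\unit/4$, Lemma~1 covers realizations with no irreducible square. In case (i) of Lemma~2, $G=0$ is aligned. In case (ii), the Bell box is uniform and is reproduced by the four assignments with $a_0=a_1$ and $b_0=b_1$.

(b) The bound is Carath\'eodory's theorem in $\mathbb{R}^9$. If $d_\lambda\le9$, then $G$ lies in the affine hull of at most nine of the sixteen points $uv^T$. It thus lies on one of finitely many hyperplanes. The equation of each hyperplane has the form $\tr\rho H=0$ with $H\neq0$, because the identity and the nine Pauli operators are linearly independent. Pure product states span the Hermitian operators, so no such equation holds for all of them. By analyticity, each holds only on a null set. Product states have $F\le1/2$ and are noncontextual, so almost all of them have $d_\lambda=10$.

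(c) Here $G={\rm diag}(-W,W,W)$. After relabelling the columns, $t_i^TGt_j=W-4W\delta_{ij}$. By Eq.~(\ref{rep}), the models are the nonnegative matrices $m_{ij}=r_i+c_j-q\delta_{ij}$ of total $1$, with $q=W/4$. Their trace is $z=(1-3W)/4$. For $i\neq j$ and $j\neq k$,
\[
m_{ij}+m_{jk}=m_{ik}+m_{jj}+q(1+\delta_{ik})>0 .
\]
So no index labels both the row of one off-diagonal zero and the column of another. There are thus at most $2\cdot2$ off-diagonal zeros, leaving at least eight positive off-diagonal entries. If $W<1/3$, then $z>0$ and some diagonal entry is positive too. The choice $r=(0,0,q,q+z)$, $c=(q,q,0,0)$ gives
\[
m=\begin{pmatrix}
0&q&0&0\\ q&0&0&0\\ 2q&2q&0&q\\ 2q+z&2q+z&q+z&z
\end{pmatrix},
\]
which attains both bounds.\done

Part (c) corrects the value $d_\lambda=16$ reported for $W=1/3$ in~\cite{JS25}. By part (b), a typical product state, which has no discord and has $\C=Q=0$, needs more hidden values than any noncontextual Werner state.

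Finally, the conclusion of~\cite{Jeb25}, that neither notion of contextuality can be identified with discord, can be replaced by two exact statements about four-level systems in the Peres scenario. First, \textit{a state can be contextual if and only if $\mu_1>1/2$, and with local spin observables if and only if $F>1/2$}. Second, \textit{a state can show dimensionally restricted contextuality if and only if it is not maximally mixed}. Both statements concern projective measurements. Above dimension four I have treated only the product observables $D=A_0B_1$ and $E=A_1B_0$. Whether the criterion of Result~4(a) holds there for arbitrary $D$ and $E$ remains open.

\end{document}
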